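\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\calclayout

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\z}{\zeta}
\newcommand{\ot}{\otimes}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\It}{I^{\tp}}
\newcommand{\hA}{\widehat A}
\newcommand{\hC}{\widehat C}
\newcommand{\Nil}{\mathfrak N}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{res}

\begin{document}

\title{Steenrod Closed Ideals and Forced Relations in Group Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Group cohomology, Steenrod operations, central extension, Fadell--Husseini index, integral closure}

\thanks{2020 {\it Mathematics Subject Classification.} Primary: 20J06; Secondary: 55S10, 57S17, 13B22.}

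\begin{abstract}
Suppose that some classes in the mod $p$ cohomology of a finite group $G$ vanish on a $G$-space. Then the Steenrod closed ideal $I$ that they generate vanishes as well, and in general so does a larger ideal $\It$. For the classes defining a central extension, $\It$ is the kernel of inflation. We find the optimal bound for $\It$ in terms of integral closures of powers of $I$. If $p=2$, then $\It$ is integral over $I$, so every integrally closed Steenrod closed ideal is the index of a $G$-space. If $p$ is odd, then $(\It)^p$ is integral over $I^{p-1}$, and the ratio $(p-1)/p$ cannot be improved. The proof uses a ring of infinite series of cochains on the perfect additive group. We also answer a question of Yal\c c\i n on semi-productive elements.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Fix a prime $p$ and a finite group $G$, and write $H^*(-)$ for cohomology with coefficients in $\F_p$. The \emph{index} of a nonempty $G$-CW-complex $X$ is the kernel of the map $H^*(G)\to H^*(EG\times_G X)$ (see Fadell and Husseini \cite{FH}). An ideal of $H^*(G)$ is called \emph{Steenrod closed} if it is proper, homogeneous, and stable under the Steenrod algebra. Every index is Steenrod closed. In this paper we ask how far the converse is from being true.

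Steenrod closure is a basic obstruction in the study of free actions on products of spheres. It underlies the nonexistence theorems of Oliver \cite{Oliver}, Carlsson \cite{CarlssonSpheres}, and R\"uping, Stephan and Yal\c c\i n \cite{RSY}, and it is the first test for realizing the complexes of Benson and Carlson \cite{BC} by spaces. For one small part of this realization problem it is known to be enough. The complex attached to a class $\z$ of degree $n$ has a counital diagonal exactly when $\z$ is productive \cite{Carlson, Yalcin}. For $p=2$ this happens exactly when $Sq^{n-1}\z\in(\z)$ \cite{Langer,Yalcin}, and for $p$ odd and $n$ even there is no obstruction \cite{Carlson}. A space, however, carries an infinite sequence of higher operations, and any of them might force new relations.

These relations can be collected in one ideal. For a Steenrod closed ideal $I$ there is a smallest index containing $I$, which we denote by $\It$ (see Section \ref{sect:prelim}). It consists of the classes that vanish on every $G$-space on which $I$ vanishes. If
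\[
1\to (\Z/p)^m\to P\to G\to 1
\]
is a central extension and $I$ is the Steenrod closed ideal generated by its $m$ extension classes, then $\It$ is the kernel of inflation $H^*(G)\to H^*(P)$. In that setting $I$ is the standard approximation to the kernel (see, for example, Kuhn \cite{Kuhn}). Rusin \cite{Rusin} showed that the two can differ, and Leary \cite{Leary} described a differential in the spectral sequence of such an extension in terms of Massey products. The only general upper bound for $\It$ that we know of is the following well-known consequence of the classification of Steenrod closed prime ideals.

\begin{thm}[Serre \cite{Serre}, Quillen \cite{Quillen}]\label{thm:SQ}
The ideals $I$ and $\It$ have the same radical.
\end{thm}

This gives no information when $I$ has finite codimension, which is the case that arises for free actions on finite complexes. Let $\Nil$ be the ideal of nilpotent elements of $H^*(G)$. For an ideal $J$ of $H^*(G)$, let $\overline J$ be the preimage of the integral closure of the image of $J$ in the commutative ring $H^*(G)/\Nil$. For $p=2$ this is the usual integral closure of $J$. Our main result is the following:

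\begin{thm}\label{thm:main1}
Let $G$ be a finite group and let $I$ be a Steenrod closed ideal of $H^*(G)$.
\begin{enumerate}
\item If $p=2$, then $\It\subseteq\overline I$.
\item If $p$ is odd, then $(\It)^p\subseteq\overline{I^{p-1}}$.
\end{enumerate}
In particular, these bounds hold for the kernel of inflation of every central extension of $G$ with elementary abelian kernel.
\end{thm}

The exponents do not depend on $G$, or on the number or the degrees of the generators of $I$. The proof does not examine higher operations one at a time. For each valuation of $H^*(G)$ we construct a cosimplicial algebra in which $I$ vanishes, and in which a single coefficient detects every class of small valuation.

The two parts of Theorem \ref{thm:main1} are both sharp in the following sense.

\begin{thm}\label{thm:main2}\
\begin{enumerate}
\item For $p=2$, there is a central extension of $(\Z/2)^8$ with kernel $(\Z/2)^6$ for which $\It\neq I$.
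\item Let $p$ be odd, and let $M,N$ be positive integers with $N/M>(p-1)/p$. Then there are an elementary abelian $p$-group and a Steenrod closed ideal $I$ in its cohomology such that $(\It)^M\not\subseteq\overline{I^N}$. For $M=N=1$ the group can be taken to be $\Z/p\times\Z/p$.
\end{enumerate}
\end{thm}

The first part is a short explicit example of the phenomenon found by Rusin. The second part shows that at odd primes the forced relations need not even be integral over the Steenrod relations. In both cases the extra relations come from multiplying classes which annihilate a degree one class defined over an extension of $\F_p$.

Theorem \ref{thm:main1} has the following consequences. The first is a realization theorem.

\begin{cor}\label{cor:realize}
Let $p=2$ and let $I$ be a Steenrod closed ideal of $H^*(G)$. Then $\overline I$ is the index of a free $G$-CW-complex. If $I$ has finite codimension, the complex can be chosen to be finite.
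\end{cor}

The second is a form of Theorem \ref{thm:SQ} with an exponent that depends only on the rank.

\begin{cor}\label{cor:BS}
Let $I$ be a Steenrod closed ideal of $H^*((\Z/p)^r)$, where $r\geq1$. If $p=2$, then $(\It)^r\subseteq I$. If $p$ is odd, then $(\It)^n\subseteq I+\Nil$ for all $n\geq rp/(p-1)$.
\end{cor}

For the third, let $1\to Z\to P\to E\to1$ be a central extension, where $Z$ and $E=(\Z/2)^r$ are elementary abelian $2$-groups and $r\geq 1$. Squaring in $P$ defines a system of quadratic forms $q:E\to Z$, whose polarization $\omega$ is the commutator map. For $a\in\overline\F_2^{\,r}$, put $\omega_0(a)=q(a)$ and $\omega_i(a)=\omega(a,a^{2^i})$ for $i\geq1$, where powers are taken in each coordinate.

\begin{cor}\label{cor:degree}
Suppose that $Z$ contains every involution of $P$. Let $j$ be the least integer such that $\omega_0,\dots,\omega_j$ have no common zero other than the origin. Then the largest degree $n$ in which $H^n(E)\to H^n(P)$ is nonzero satisfies $2^j\leq n\leq r2^j$.
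\end{cor}

Our results control the index of a $G$-space and not its homotopy type. They do not produce actions on products of spheres, and they do not settle the rank conjecture for such actions at odd primes. (For $p=2$ that conjecture was recently proved by VandeBogert \cite{VandeBogert}.)

Sections \ref{sect:prelim} and \ref{sect:cochains} set up the cosimplicial algebras. Theorem \ref{thm:main1} and its corollaries are proved in Section \ref{sect:main1}, and Theorem \ref{thm:main2} is proved in Section \ref{sect:main2}. In the last section we give a class with coefficients in $\F_2$ which is not semi-productive. The existence of such a class was left open in \cite[Section 6]{Yalcin}.

\section{Preliminaries on cosimplicial algebras}\label{sect:prelim}

We regard $BG$ as the simplicial set with $G^n$ in dimension $n$, and we write $C^\bullet(G)$ for the cosimplicial algebra of $\F_p$-valued functions on it. The cohomology of a cosimplicial algebra is taken with respect to the alternating sum $d$ of the coface maps. It is a ring under the cup product, and it can be computed with normalized cochains.

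\subsection{The universal example}
Let $I$ be a Steenrod closed ideal. Since $H^*(G)$ is Noetherian, $I$ is generated as a Steenrod closed ideal by finitely many classes $\z_1,\dots,\z_m$, of degrees $n_1,\dots,n_m\geq1$. Choose normalized cocycles $z_j$ representing them. Let $Y$ be the simplicial set whose $n$-simplices are the tuples $(\sigma,b_1,\dots,b_m)$, where $\sigma:\Delta^n\to BG$ is a simplex and $b_j$ is a normalized cochain on $\Delta^n$ with $db_j=\sigma^*z_j$. This is the usual model for the homotopy fibre of
\[
(\z_1,\dots,\z_m):BG\longrightarrow\prod_jK(\F_p,n_j).
\]
It has finitely many simplices in each dimension. We define
\[
\It=\ker\bigl(H^*(G)\to H^*(Y)\bigr).
\]
This ideal contains $I$, and it is the index of the principal $G$-bundle over $Y$. If the index of $X$ contains $I$, then $EG\times_GX\to BG$ lifts to $Y$ up to homotopy, so the index of $X$ contains $\It$. Hence $\It$ is the smallest index containing $I$, and it does not depend on the choices. If every $n_j$ equals $2$, then $Y$ is a classifying space for the central extension defined by the $\z_j$.

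For a subgroup $E\leq G$, let $I_E$ be the ideal of $H^*(E)$ generated by $\res^G_E(I)$. It is Steenrod closed by the Cartan formula. Pulling $Y$ back to $BE$ gives the universal example for $I_E$, so
\begin{equation}\label{eqn:res}
\res^G_E(\It)\subseteq(I_E)^{\tp}.
\end{equation}

\subsection{Boolean algebras}
A commutative $\F_p$-algebra is \emph{$p$-Boolean} if $f^p=f$ for all of its elements. By Stone duality, such an algebra $D$ is the algebra of continuous $\F_p$-valued functions on the profinite set $\Hom(D,\F_p)$ of its algebra homomorphisms to $\F_p$. So cosimplicial $p$-Boolean algebras can be used in place of spaces (compare Kriz \cite{Kriz}).

\begin{lem}\label{lem:boolean}
Let $\rho:C^\bullet(G)\to D^\bullet$ be a homomorphism of cosimplicial $p$-Boolean algebras. If the induced map $\rho_*$ on cohomology sends $\z_1,\dots,\z_m$ to zero, then it sends $\It$ to zero.
\end{lem}

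\begin{proof}
Let $T$ be the simplicial profinite set with $T_n=\Hom(D^n,\F_p)$. Then $D^\bullet$ is the algebra of continuous cochains on $T$, and $\rho$ is induced by a continuous simplicial map $\pi:T\to BG$. Choose normalized cochains $b_j\in D^{n_j-1}$ with $db_j=\rho(z_j)$. The rule
\[
(x:\Delta^n\to T)\longmapsto(\pi x,x^*b_1,\dots,x^*b_m)
\]
defines a continuous simplicial map $T\to Y$ lifting $\pi$. Hence $\rho_*$ factors through $H^*(Y)$.
\end{proof}

\subsection{Elementary abelian groups}
Let $E=(\Z/p)^r$ and $S=\F_p[t_1,\dots,t_r]$. If $p=2$, then $H^*(E)=S$, where the $t_j$ are the coordinate functions. If $p$ is odd, then $H^*(E)=\Lambda(s_1,\dots,s_r)\ot S$, where the $s_j$ are the coordinate functions and $t_j=\beta s_j$. Given $f\in H^*(E)$ and a point $a=(a_1,\dots,a_r)$ with coordinates in a commutative $\F_p$-algebra, we write $f(a)$ for the result of substituting $t_j=a_j$ and $s_j=0$.

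We use Milnor's description of the Steenrod operations \cite{Milnor}. Let $\xi_i$ and $\tau_i$ be the polynomial and exterior generators of the dual Steenrod algebra, with $\xi_0=1$. Consider the ring homomorphism given by
\begin{equation}\label{eqn:milnor}
t_j\longmapsto\sum_{i\geq0}t_j^{p^i}\xi_i,\qquad
s_j\longmapsto s_j+\sum_{i\geq0}t_j^{p^i}\tau_i,
\end{equation}
where the second formula is omitted if $p=2$. In the image of $f$, the coefficients of the monomials in $\xi_1,\xi_2,\dots$ and $\tau_0,\tau_1,\dots$ are the classes $\pm\theta f$, where $\theta$ runs through the Milnor basis of the Steenrod algebra.

For odd $p$ we also need the integral polynomial
\[
W(X,X')=\bigl(X^p+X'^{\,p}-(X+X')^p\bigr)/p .
\]
It has degree $p-1$ in each variable, and it satisfies
\begin{equation}\label{eqn:witt}
W(g_1,g_2)=W(y+g_1,g_2)-W(y,g_1+g_2)+W(y,g_1).
\end{equation}
For an additive function $\lambda$, put $W_\lambda(g_1,g_2)=W(\lambda(g_1),\lambda(g_2))$. This is a $2$-cocycle by (\ref{eqn:witt}). If $\lambda'$ is another additive function, then expanding both sides gives
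\begin{equation}\label{eqn:additive}
W_\lambda+W_{\lambda'}-W_{\lambda+\lambda'}=d\bigl(g\mapsto W(\lambda(g),\lambda'(g))\bigr).
\end{equation}
Computing the Bockstein with the Teichm\"uller lift $\F_p\to\Z/p^2$ shows that $W_{s_j}$ represents $t_j$.

\section{Cochains on the perfect additive group}\label{sect:cochains}

In this section we map $C^\bullet(E)$ to a cosimplicial algebra in which cocycles have explicit primitives. The construction draws on the weight decomposition of Cline, Parshall, Scott and van der Kallen \cite{CPSK}. It is also motivated by the weight graded algebras of Carlsson \cite{CarlssonSegal}, Miller \cite{Miller}, and Campbell and Selick \cite{CS}.

For $n\geq0$, let
\[
A^n=\F_p[y^{1/p^\infty},g_1^{1/p^\infty},\dots,g_n^{1/p^\infty}].
\]
These rings form a cosimplicial algebra $A$, the cochains of the additive group with coefficients in functions of $y$. The codegeneracies insert a zero among the $g_j$. The cofaces of $f\in A^n$ are
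\begin{align*}
d^0f&=f(y+g_1,g_2,\dots,g_{n+1}),\\
d^jf&=f(y,g_1,\dots,g_j+g_{j+1},\dots,g_{n+1})\qquad(1\leq j\leq n),\\
d^{n+1}f&=f(y,g_1,\dots,g_n).
\end{align*}
The elements which do not involve $y$ form a cosimplicial subalgebra $C$. For $f\in A^l$ and $f'\in C^n$, the cup product is
\[
f\cup f'=f(y,g_1,\dots,g_l)\,f'(g_{l+1},\dots,g_{l+n}).
\]

\subsection{Series of bounded length}
The exponents of a monomial in $A^n$ have finite base $p$ expansions. We define the \emph{weight} of the monomial to be the sum of its exponents, and its \emph{length} to be the sum of all base $p$ digits of its exponents. We write $\deg_y$ for the exponent of $y$. Under multiplication, weight and $\deg_y$ are additive and length is subadditive. If $e=\sum e_ip^i$ with $0\leq e_i<p$, then
\[
(X+X')^e=\prod_i(X^{p^i}+X'^{\,p^i})^{e_i}.
\]
So the cosimplicial operators preserve both weight and length, and they do not increase $\deg_y$.

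A given real number is a sum of at most $L$ integer powers of $p$ in only finitely many ways. Indeed, if the number is $w>0$, then the largest summand lies between $w/L$ and $w$, and we can use induction on $L$. It follows that $A^n$ has only finitely many monomials of given weight and bounded length. For the same reason, there are only finitely many pairs of monomials of bounded length with a given total weight, and similarly for tuples of any fixed size.

Let $K$ be a perfect commutative $\F_p$-algebra. Let $\hA^n$ be the set of formal series $\sum c_mm$, where $c_m\in K$ and $m$ runs through a set of monomials in $A^n$ of bounded length. The bound may depend on the series. By the previous paragraph, the part of a given weight in a product of series involves only finitely many terms of each factor. So $\hA$ is a cosimplicial commutative $K$-algebra, and identities in it can be checked one weight at a time on finite sums. In particular, its $p$-th power map is
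\[
\Phi\Bigl(\sum c_mm\Bigr)=\sum c_m^pm^p .
\]
This map is a cosimplicial automorphism. It preserves length, and it multiplies weight and $\deg_y$ by $p$. We write $\hC\subseteq\hA$ for the series which do not involve $y$.

\subsection{Standard cocycles}
For $i\in\Z$, define cocycles of weight $p^i$ in $C$ by
\begin{align*}
x_i&=g_1^{2^i} &&\text{if } p=2,\\
\lambda_i&=g_1^{p^i},\quad x_i=W(g_1,g_2)^{p^{i-1}} &&\text{if $p$ is odd}.
\end{align*}
A \emph{standard cocycle} is a cup product of these, arranged by nondecreasing subscript, in which each $\lambda_i$ occurs at most once and precedes $x_i$. A standard cocycle is homogeneous for weight and for length, and its length is at most $p$ times its degree.

By \cite[Theorem 4.1]{CPSK}, the cohomology of the additive group scheme is $\F_2[x_0,x_1,\dots]$ for $p=2$, and it is $\Lambda(\lambda_0,\lambda_1,\dots)\ot\F_p[x_1,x_2,\dots]$ for odd $p$. It is computed by the part of $C$ with integer exponents, and $C$ is the increasing union of the images of this part under the powers of $\Phi^{-1}$. Hence $H^*(C)$ has the same description with subscripts running through $\Z$. The standard cocycles form a basis of it.

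Since $d$ preserves weight and length, every cocycle $z\in\hC^n$ can be written as
\begin{equation}\label{eqn:expansion}
z=\sum_\mu c_\mu\mu+db_0,\qquad c_\mu\in K,\quad b_0\in\hC^{n-1},
\end{equation}
where $\mu$ runs through the standard cocycles of degree $n$. The coefficients $c_\mu$ are unique. Thus classes in $H^*(\hC)$ are formal series in the $\lambda_i$ and $x_i$, and they multiply as formal series.

\begin{lem}\label{lem:primitive}
Let $\mu$ be a standard cocycle of positive degree whose least subscript is $i$. Then $\mu=db_\mu$ for some $b_\mu\in A$ of the same weight and length as $\mu$, all of whose monomials satisfy $\deg_y\leq p^i$.
\end{lem}

\begin{proof}
We have $g_1^{p^i}=d(y^{p^i})$. For odd $p$, equation (\ref{eqn:witt}) gives $x_i=d\bigl(W(y,g_1)^{p^{i-1}}\bigr)$, and this primitive has $\deg_y\leq(p-1)p^{i-1}$. Now take the cup product of the primitive of the first factor of $\mu$ with the remaining factors.
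\end{proof}

From now on, put
\[
\kappa=1\ \text{ if }p=2,\qquad \kappa=(p-1)/p\ \text{ if $p$ is odd}.
\]
The next lemma says that no power of $x_0$ has a primitive with $\deg_y<\kappa$. For $N\geq1$, let $\Theta_N$ denote the operation of taking the coefficient of the monomial
\[
m_N=\begin{cases}
g_1g_2\cdots g_N & \text{if } p=2,\\[2pt]
g_1^{\kappa}g_2^{1/p}\,g_3^{\kappa}g_4^{1/p}\cdots g_{2N-1}^{\kappa}g_{2N}^{1/p} & \text{if $p$ is odd}.
\end{cases}
\]
We apply it to cochains of the same degree $n$ as $x_0^N$.

\begin{lem}\label{lem:detect}\
\begin{enumerate}
\item There is a monomial $m'\in A^{n-1}$ with $\deg_ym'=\kappa$ such that, for every $b\in\hA^{n-1}$, the element $\Theta_N(db)$ is the coefficient of $m'$ in $b$.
\item For a cocycle $z\in\hC^n$, the element $\Theta_N(z)$ is, up to sign, the coefficient of $x_0^N$ in the expansion {\rm(\ref{eqn:expansion})}.
\end{enumerate}
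\end{lem}

\begin{proof}
The last coface of $b$ does not involve $g_n$, so it does not contribute to $\Theta_N(db)$. Let $1\leq j\leq n-1$. The exponents of $g_j$ and $g_{j+1}$ in $m_N$ are positive, and their sum $e$ is a power of $p$. Since $(g_j+g_{j+1})^e=g_j^e+g_{j+1}^e$, the coface $d^jb$ does not contribute either. Finally, the part of $d^0b$ which does not involve $y$ is $b(g_1,g_2,\dots,g_n)$. So the first statement holds, where $m'$ is obtained from $m_N$ by renaming $g_1,\dots,g_n$ as $y,g_1,\dots,g_{n-1}$.

It follows that $\Theta_N(db_0)=0$ for $b_0\in\hC$, so it remains to evaluate $\Theta_N$ on standard cocycles. For $p=2$ these are distinct monomials, and $m_N=x_0^N$. Let $p$ be odd, and suppose that $m_N$ occurs in $\mu$. Since $\kappa$ is not a power of $p$, the first factor of $\mu$ is some $x_i$. It has weight $\kappa+1/p=1$, so it is $x_0$. Repeating this for the other factors gives $\mu=x_0^N$. The coefficient of $g_1^\kappa g_2^{1/p}$ in $x_0$ is $-1$, so $\Theta_N(x_0^N)=\pm1$.
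\end{proof}

\subsection{The homomorphism attached to a point}
Let $E=(\Z/p)^r$ and $a\in K^r$. The series
\[
\sigma_j(g)=\sum_{i\in\Z}(a_jg)^{p^i}\qquad(1\leq j\leq r)
\]
have length one, are additive in $g$, and satisfy $\sigma_j^p=\sigma_j$. The algebra $C^n(E)$ is generated by the coordinate functions $e_{jl}$ of $E^n$, subject only to the relations $e_{jl}^p=e_{jl}$. So the rule $e_{jl}\mapsto\sigma_j(g_l)$ defines a homomorphism of cosimplicial algebras
\[
\rho:C^\bullet(E)\longrightarrow\hC .
\]

\begin{lem}\label{lem:coefficients}
Let $f\in H^*(E)$ be homogeneous of positive degree, and write $\rho_*f=\sum c_\mu\mu$.
\begin{enumerate}
\item If the least subscript of $\mu$ is $i$, then $c_\mu=\bigl((\theta f)(a)\bigr)^{p^i}$ for some element $\theta$ of the Steenrod algebra.
\item If $f$ has the same degree as $x_0^N$, then the coefficient of $x_0^N$ is $f(a)$.
\end{enumerate}
\end{lem}

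\begin{proof}
We claim that the ring homomorphism $\rho_*$ is given by
\begin{equation}\label{eqn:rho}
t_j\longmapsto\sum_{i\in\Z}a_j^{p^i}x_i,\qquad s_j\longmapsto\sum_{i\in\Z}a_j^{p^i}\lambda_i .
\end{equation}
For generators of degree one this is the definition. For odd $p$, the class $\rho_*t_j$ is represented by $W_{\sigma_j}$. Each weight of this cocycle involves only finitely many terms of $\sigma_j$, so by (\ref{eqn:additive}) its class can be computed term by term. The term $(a_jg)^{p^{i-1}}$ contributes $a_j^{p^i}x_i$. This proves the claim.

The series in (\ref{eqn:rho}) are unchanged if we increase all subscripts by one and raise all coefficients to the $p$-th power. The same is then true of $\rho_*f$. So it is enough to consider those $\mu$ whose least subscript is zero. To find their coefficients, we may set $x_i=\lambda_i=0$ for $i<0$. We may also set $x_0=1$, because the degree of $\mu$ determines its exponent of $x_0$ from the other exponents. After renaming $x_i$ as $\xi_i$ and $\lambda_i$ as $\tau_i$, the homomorphism (\ref{eqn:rho}) becomes (\ref{eqn:milnor}) followed by evaluation at $a$. This proves the first statement. The cocycle $x_0^N$ corresponds to $\theta=1$, which gives the second.
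\end{proof}

\section{Proof of Theorem \ref{thm:main1}}\label{sect:main1}

We first treat one valuation on the cohomology of an elementary abelian group. In this section $K$ is a perfect valuation ring of characteristic $p$ with a real valuation $v:K\to[0,\infty]$.

\begin{prop}\label{prop:valuation}
Let $E=(\Z/p)^r$, let $I$ be a Steenrod closed ideal of $H^*(E)$, and let $a\in K^r$. Suppose that $c\geq0$ is a real number such that $v(f(a))\geq c$ for all $f\in I$. Then $v(h(a))\geq\kappa c$ for all $h\in\It$.
\end{prop}

\begin{proof}
Define
\[
B=\Bigl\{\sum c_mm\in\hA\ :\ v(c_m)\geq c\deg_ym\ \text{ for all }m\Bigr\}.
\]
This is a cosimplicial subalgebra of $\hA$, because $\deg_y$ is additive and is not increased by the cosimplicial operators. It contains $\hC$, and it is stable under $\Phi$ and $\Phi^{-1}$. Let
\[
D=\{f\in B: f^p=f\}.
\]
Then $D$ is a cosimplicial $p$-Boolean algebra, and the homomorphism $\rho$ attached to $a$ takes values in $D$.

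We first show that $I$ maps to zero in $H^*(D)$. Let $z$ be a normalized cocycle representing a homogeneous element of $I$, and write
\[
\rho(z)=\sum c_\mu\mu+db_0
\]
as in (\ref{eqn:expansion}). If the least subscript of $\mu$ is $i$, then $v(c_\mu)\geq p^ic$, by Lemma \ref{lem:coefficients} and the assumption that $I$ is Steenrod closed. With $b_\mu$ as in Lemma \ref{lem:primitive}, put
\[
b=b_0+\sum c_\mu b_\mu .
\]
This sum has bounded length, and it has finitely many terms in each weight. Since $\deg_y\leq p^i$ on $b_\mu$, it lies in $B$. By construction, $db=\rho(z)$.

It remains to replace $b$ by an element of $D$. Let $b'$ be the sum of the terms of $b$ whose weights lie in the interval $[1,p)$, and put
\[
b''=\sum_{i\in\Z}\Phi^i(b').
\]
The summands have weights in disjoint intervals and have a common bound on their lengths. So $b''$ is an element of $B$, and it is fixed by $\Phi$. The cochains $db''$ and $\rho(z)$ are both fixed by $\Phi$, and they agree in the weights in $[1,p)$. Hence they agree in all positive weights. Neither has a term of weight zero, since the constant term of $\rho(z)$ is $z(0,\dots,0)=0$. Thus $\rho(z)=db''$ with $b''\in D$.

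By Lemma \ref{lem:boolean}, the ideal $\It$ also maps to zero in $H^*(D)$. Let $h\in\It$. We may assume that $h$ is homogeneous of the same degree as $x_0^N$ for some $N\geq1$, since the other homogeneous elements of $\It$ have $h(a)=0$. If $z$ is a cocycle representing $h$, then $\rho(z)=db$ for some $b\in D\subseteq B$. Lemmas \ref{lem:coefficients} and \ref{lem:detect} give
\[
\pm h(a)=\Theta_N(\rho(z))=\Theta_N(db).
\]
The right hand side is the coefficient in $b$ of a monomial with $\deg_y=\kappa$. By the definition of $B$, its valuation is at least $\kappa c$.
\end{proof}

To pass to an arbitrary finite group we use two standard results. The first is the valuative criterion \cite[Theorem 6.8.3]{HS}. An element $h$ of a commutative Noetherian ring $R$ is integral over an ideal $J$ if and only if $h\in JV$ for every minimal prime $\mathfrak p$ and every discrete valuation ring $V$ between $R/\mathfrak p$ and its field of fractions. (Here we allow the trivial valuation.) The second is due to Quillen \cite{Quillen}. Every minimal prime of $H^*(G)/\Nil$ is the kernel of the map to the polynomial quotient $S$ of $H^*(E)$ for some elementary abelian subgroup $E$, and $S$ is a finitely generated module over $H^*(G)$.

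\begin{proof}[Proof of Theorem \ref{thm:main1}]
Let $R=H^*(G)/\Nil$, and let $\mathfrak p$ and $V$ be as in the valuative criterion, with valuation $v$. Choose $E$ so that $R/\mathfrak p\subseteq S$ is a finite extension. Extend $v$ to a real valuation on an algebraic closure of the field of fractions of $S$, and let $K$ be its valuation ring. Then $K$ is perfect. It contains $S$, because $S$ is integral over $R/\mathfrak p$. The inclusion $S\subseteq K$ is evaluation at a point $a\in K^r$.

For an ideal $J$ of $H^*(G)$, write $v(J)$ for the least value of $v$ on the image of $J$. For every real number $c$ with $0\leq c\leq v(I)$, Proposition \ref{prop:valuation} applies to $I_E$. Together with (\ref{eqn:res}), it gives
\begin{equation}\label{eqn:valuation}
v(\It)\geq\kappa\,v(I).
\end{equation}
For $p=2$ this says that $\It V\subseteq IV$. For odd $p$ it says that $(\It)^pV\subseteq I^{p-1}V$. The theorem now follows from the valuative criterion.
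\end{proof}

\begin{rem}
For odd $p$, the loss in the exponent comes from the exterior classes. Suppose that the generators $\z_j$ restrict into the polynomial subalgebra $S\subseteq H^*(E)$ for every $E$, as Chern classes do. Then no $\lambda_i$ occurs in their images under $\rho_*$, and the primitives in Lemma \ref{lem:primitive} have $\deg_y\leq\kappa p^i$. We can then define $B$ with $c/\kappa$ in place of $c$, and the same proof gives $\It\subseteq\overline I$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{cor:realize}]
The integral closure of a homogeneous ideal is homogeneous \cite[Section 5.2]{HS}. The total square $Sq$ is a ring endomorphism of $H^*(G)$ which maps $I$ into $I$, so it maps $\overline I$ into $\overline I$. Hence $J=\overline I$ is Steenrod closed, and Theorem \ref{thm:main1} gives $J^{\tp}=J$. So $J$ is the index of the principal $G$-bundle over its universal example $Y$.

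Suppose that $J$ contains all classes of degree greater than $n$. Restriction from $Y$ to its $n$-skeleton is injective on cohomology in degrees at most $n$. So the bundle over the $n$-skeleton is a finite free complex with index $J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BS}]
If $n\kappa\geq r$, then (\ref{eqn:valuation}) gives $(\It)^n\subseteq\overline{I^r}$. By the Brian\c con--Skoda theorem of Lipman and Sathaye \cite{LS} (see also \cite[Section 13.3]{HS}), every ideal $J$ in a regular ring of dimension $r$ satisfies $\overline{J^r}\subseteq J$. Apply this to the image of $I$ in $S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
The extension classes are the components of $q$. Substituting (\ref{eqn:milnor}) in $q$ gives
\[
\sum_{i\geq0}\omega_0^{2^i}\xi_i^2+\sum_{0\leq i<l}\omega_{l-i}^{2^i}\,\xi_i\xi_l .
\]
So $I$ is generated as an ideal by the components of the $\omega_i$, and $\omega_i$ has degree $2^i+1$. If $a\neq0$ were a zero of every $\omega_i$, then $q$ would vanish on the span of $a,a^2,a^4,\dots$. This subspace is defined over $\F_2$, so $P$ would have an involution outside $Z$. Since $S$ is Noetherian, the integer $j$ exists.

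Forms of degree at most $e$ in $r$ variables with no nontrivial common zero generate an ideal containing all forms of degree greater than $r(e-1)$. Indeed, over an infinite field the ideal contains a regular sequence of $r$ forms of degree $e$. Taking $e=2^j+1$ gives $n\leq r2^j$.

For the lower bound, choose $a\neq0$ with $\omega_i(a)=0$ for all $i<j$, and choose $l$ with $a_l\neq0$. Let $K$ be the perfect closure of $\overline\F_2[[u]]$, with $v(u)=1$. At the point $ua$, every element of $I$ has valuation at least $2^j+1$, while $t_l^{2^j}$ has valuation $2^j$. By Proposition \ref{prop:valuation}, the class $t_l^{2^j}$ is not in the kernel of inflation.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sect:main2}

Let $k=\overline\F_p$. We extend the Steenrod operations $k$-linearly to cohomology with coefficients in $k$. For a homomorphism $\lambda:G\to k$, let $\lambda^{(p)}\in H^1(G,k)$ be the homomorphism $g\mapsto\lambda(g)^p$. For odd $p$, writing $\lambda$ as a linear combination of $\F_p$-valued homomorphisms and using (\ref{eqn:additive}) shows that $W_\lambda$ represents $\beta\lambda^{(p)}$.

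The extra relations come from the next lemma. Its first part is closely related to the formula of Hirsch used in \cite[Section 6]{Yalcin}, and its second part is a variant of Kudo's transgression theorem.

\begin{lem}\label{lem:relations}
Let $Y\to BG$ be a map and let $\lambda\in H^1(G,k)$. Suppose that $h_1,\dots,h_n\in H^*(Y,k)$ are homogeneous classes with $\lambda h_i=0$ for all $i$.
\begin{enumerate}
\item If $p=2$ and $n=3$, then $\lambda^{(2)}h_1h_2h_3=0$.
\item If $p$ is odd and $n=p-1$, then $(\beta\lambda^{(p)})\,h_1\cdots h_{p-1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $G$ act on $k[y]$ by $y\mapsto y+\lambda(g)$, and let $U$ be the submodule spanned by $1$ and $y$. The inclusion of the constants has a dual $U^*\to k$. The connecting homomorphism of the resulting sequence $0\to k\to U^*\to k\to0$ is multiplication by $\pm\lambda$. So each $h_i$ lifts to $H^*(Y,U^*)$. The product of the lifts is a class $\tilde h\in H^*(Y,(U^{\ot n})^*)$ which lifts $h_1\cdots h_n$. For $\gamma\in H^*(G,k)$, the class $\gamma h_1\cdots h_n$ is obtained by pairing $\tilde h$ with the image of $\gamma$ in $H^*(G,U^{\ot n})$. It is therefore enough to show that this image is zero for $\gamma=\lambda^{(2)}$ and $\gamma=\beta\lambda^{(p)}$, respectively.

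Identify $U^{\ot n}$ with the polynomials in $y_1,\dots,y_n$ of degree at most one in each variable, and let $e_j$ be the $j$-th elementary symmetric polynomial. If $p=2$ and $n=3$, then $ge_2-e_2=\lambda(g)^2$, so $\lambda^{(2)}$ is a coboundary.

If $p$ is odd and $n=p-1$, then $y^j\mapsto e_j/\binom{p-1}{j}$ defines a $G$-map from the polynomials of degree at most $p-1$ in $y$ to $U^{\ot n}$, and it sends $1$ to $1$. By (\ref{eqn:witt}), the cocycle $W_\lambda$ is the coboundary of $g\mapsto W(y,\lambda(g))$, whose values have degree at most $p-1$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $p=2$ and $E=\F_4^4$. Let $w,x,y,z\in H^1(E,k)$ be the four coordinates, and write $\bar\lambda$ for $\lambda^{(2)}$. Then $H^*(E,k)$ is the polynomial ring on $w,x,y,z,\bar w,\bar x,\bar y,\bar z$. Consider the central extension with kernel $\F_4^3$ and extension class $(wx,wy,wz)$. Its six components over $\F_2$ span the same $k$-vector space as
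\[
wx,\quad wy,\quad wz,\quad \bar w\bar x,\quad \bar w\bar y,\quad \bar w\bar z .
\]
By Lemma \ref{lem:relations}, we have $\bar wxyz\in\It\ot k$. Let $Q$ be the ideal generated by these six monomials and the squares of the eight variables. The total square is the identity modulo the squares of the variables, so $Q$ is Steenrod closed. Hence $I\ot k\subseteq Q$. The monomial $\bar wxyz$ is not in $Q$, so $\It\neq I$.

Now let $p$ be odd. Choose $m\geq1$ and $r\geq2$ with $p^{r-1}\geq(p-1)m+1$, and let $E$ be the additive group of $\F_{p^r}$. For $i\in\Z/r$, let $\ell_i\in H^1(E,k)$ be the homomorphism $g\mapsto g^{p^i}$, and put $u_i=\beta\ell_i$. Then
\[
H^*(E,k)=\Lambda(\ell_0,\dots,\ell_{r-1})\ot k[u_0,\dots,u_{r-1}],
\]
and the Frobenius automorphism of $k$ permutes the subscripts cyclically. So the span of the classes $\ell_iu_{i+1}^m$ is defined over $\F_p$. Let $I\subseteq H^*(E)$ be the Steenrod closed ideal generated by its $\F_p$-rational elements.

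Apply Lemma \ref{lem:relations} to the universal example for $I$, with $\lambda=\ell_i$ and $h_1=\dots=h_{p-1}=u_{i+1}^m$. Since $\beta\ell_i^{(p)}=u_{i+1}$, we find that $u_{i+1}^{(p-1)m+1}\in\It\ot k$. Therefore
\[
h=\sum_{i\in\Z/r}u_i^{(p-1)m+1}\in\It .
\]

Let $\varphi:H^*(E,k)\to k[u_0]$ be the homomorphism which sends all generators other than $u_0$ to zero. We claim that $\varphi(I)\subseteq(u_0^{pm+1})$. In the present basis, (\ref{eqn:milnor}) reads
\[
u_i\longmapsto\sum_{l\geq0}u_{i-l}^{p^l}\,\xi_l,\qquad
\ell_i\longmapsto\ell_i+\sum_{l\geq0}u_{i-l}^{p^l}\,\tau_l .
\]
So, modulo the exterior generators, a Steenrod operation takes $\ell_iu_{i+1}^m$ to a linear combination of monomials
\[
u_{i-l_0}^{p^{l_0}}\prod_{n=1}^mu_{i+1-l_n}^{p^{l_n}},\qquad l_0,\dots,l_m\geq0 .
\]
Such a monomial survives under $\varphi$ only if $l_0\equiv i$ and $l_1\equiv\dots\equiv l_m\equiv i+1$ modulo $r$. If $i+1\not\equiv0$, then $l_1,\dots,l_m\geq1$, and the exponent of $u_0$ is at least $pm+1$. If $i+1\equiv0$, then $l_0\geq r-1$, and the exponent is at least $p^{r-1}+m\geq pm+1$. This proves the claim.

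We have $\varphi(h)=u_0^{(p-1)m+1}$, and every ideal of $k[u_0]$ is integrally closed. So $h^M\in\overline{I^N}$ implies
\[
\frac NM\leq\frac{(p-1)m+1}{pm+1}.
\]
If $N/M>(p-1)/p$, this inequality fails for large $m$. If $M=N=1$, it fails for $m=1$, and then we can take $r=2$.
\end{proof}

\section{A class which is not semi-productive}\label{sect:semi}

Let $p=2$. A nonzero class $\z\in H^n(G)$ is \emph{semi-productive} if it annihilates $\operatorname{Ext}^*_{\F_2G}(L_\z,\F_2)$, where $L_\z$ is its Carlson module. By \cite[Theorem 1.5]{Yalcin}, this holds if and only if $\eta\,Sq^{n-1}\z\in(\z)$ for every class $\eta$ with $\eta\z=0$. An example of Langer, recorded in \cite[Section 6]{Yalcin}, shows that a degree one class of the quaternion group with coefficients in $\F_4$ can fail to be semi-productive. We obtain an example over $\F_2$ by combining Langer's class with the use of Galois conjugates in the previous section.

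\begin{ex}
Identify the abelianization of $Q_8$ with $\F_4$, and let $x,\bar x\in H^1(Q_8,k)$ be the resulting pair of conjugate classes. Then $x\bar x=0$, the classes $x^2$ and $\bar x^2$ form a basis in degree two, and $x^3=\bar x^3$ is a basis in degree three. Let
\[
G=Q_8\times Q_8\times\F_4 .
\]
Write $x,y,z$ for the degree one classes coming from the three factors in this way. The classes
\[
\z=xyz+\bar x\bar y\bar z,\qquad \eta=x\bar y+\bar xy
\]
are defined over $\F_2$, and $\eta\z=0$.

The ring $H^*(G,k)$ is graded by triples of degrees, and both classes are homogeneous for this grading. The $k$-linear operation $Sq^1$ sends each of $x,y,z,\bar x,\bar y,\bar z$ to the square of its conjugate. So the component of $Sq^2\z$ in degree $(1,2,2)$ is $x\bar y^2\bar z^2+\bar xy^2z^2$, and the component of $\eta\,Sq^2\z$ in degree $(2,3,2)$ is
\[
x^2y^3\bar z^2+\bar x^2y^3z^2 .
\]
In that degree, the ideal $(\z)$ is spanned by
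\[
x^2y^3z^2,\qquad x^2y^3z\bar z,\qquad \bar x^2y^3z\bar z,\qquad \bar x^2y^3\bar z^2 .
\]
Hence $\eta\,Sq^2\z\notin(\z)$, and the class $\z\in H^3(G,\F_2)$ is not semi-productive.
\end{ex}

\end{document}
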